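\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\angle}[1]{\mathopen{\langle} #1\mathclose{\rangle}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VBP}{\mathrm{VBP}}
\newcommand{\vpnc}{\mathrm{VP}_{nc}}
\newcommand{\vnpnc}{\mathrm{VNP}_{nc}}
\newcommand{\vsk}{\mathrm{VSKEW}_{nc}}
\newcommand{\vbpnc}{\mathrm{VBP}_{nc}}
\newcommand{\abp}{\le_{abp}}
\newcommand{\iproj}{\le_{iproj}}
\newcommand{\proj}{\le_{proj}}
\newcommand{\PAL}{\mathrm{PAL}}
\newcommand{\NCM}{\mathrm{NCM}}
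\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{Dyck Polynomials are Complete under Indexed Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arvind, Joglekar and Raja proved that the Dyck polynomials are complete
for the noncommutative class $\vpnc$ under $\abp$ reductions, which
substitute polynomial-size matrices for the brackets. We show that the
matrices can be dispensed with. Our results are as follows.
\begin{itemize}
\item Over every field, the Dyck polynomials with two bracket types are
  $\vpnc$-complete under indexed projections, which replace the bracket
  at each position by one variable or scalar. A polynomial of degree
  $d$ and circuit size $s$ is obtained from Dyck words of length
  $O(sd\log(sd))$. This is optimal up to the logarithm.
\item Dyck polynomials whose valleys have logarithmic depth are
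  $\vsk$-complete under indexed projections, although the palindrome
  polynomials are not. Over algebraically closed fields, the Dyck
  polynomials with one bracket type are $\vbpnc$-complete under indexed
  projections.
\item The generating polynomial of noncrossing perfect matchings is
  complete under ordinary projections, both for $\vpnc$ and, when its
  variables commute, for $\VP$.
\end{itemize}
\end{abstract}

\section{Introduction}

In Valiant's theory \cite{Val79}, polynomial families are compared by
projections, which substitute variables and scalars for variables. The
permanent and the determinant are complete in this strong sense for
their classes. Complete families for $\VP$, the class defined by small
circuits, have been harder to find. They were first built from universal
circuits (see \cite{Bur00}), and later from graph homomorphisms
\cite{DMMRS16,MS16} and from a determinant equipped with a stack
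\cite{CLP20}.

Nisan \cite{N91} separated circuits from algebraic branching programs
(ABPs) when the variables do not commute. Hrube\v{s}, Wigderson and
Yehudayoff \cite{HWY10} studied the noncommutative classes $\vpnc$ and
$\vnpnc$ and proved the permanent $\vnpnc$-complete under projections.
These two classes are now known to differ; see \cite{Raz26} and the
references there.

For $\vpnc$, Arvind, Joglekar and Raja \cite{AJR15} found a complete
family in formal language theory. It is the Dyck family $D_2$, whose
members are the sums of all balanced words of a given length over two
types of brackets. They consider three reducibilities,
\[
 f\proj g\ \Longrightarrow\ f\iproj g\ \Longrightarrow\ f\abp g,
\]
and show that neither implication can be reversed. Their completeness
theorem uses the last and most generous one. Following the
Chomsky--Sch\"utzenberger theorem \cite{CS63}, they store the circuit in
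a finite automaton and substitute its transition matrices for the
brackets. The revised version \cite{AJR16} keeps this reducibility, and
we know of no later work that weakens it.

Since $D_2$ has four variables, it cannot be complete under $\proj$. We
prove that it is complete under $\iproj$, the best possible of the three.

\subsection{Main results of the paper}

\begin{definition}
A \emph{p-family} is a sequence $(f_n)$ of polynomials whose degrees and
numbers of variables are polynomially bounded. The classes $\vbpnc$,
$\vsk$ and $\vpnc$ contain the noncommutative p-families that have
polynomial-size ABPs, skew circuits and circuits, respectively. The
commutative counterparts of the first and last are $\VBP$ and $\VP$.
\end{definition}

\begin{enumerate}
\item For every $k\ge2$ and over every field, $D_k$ is $\vpnc$-complete
  under $\iproj$. The reduction uses no subtraction, and its length is
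  optimal up to a logarithmic factor.
\item The palindrome family $\PAL$ is $\vsk$-complete under $\abp$
  \cite{AJR15}, but not under $\iproj$. Palindromes correspond to Dyck
  words without valleys. We show that allowing valleys of logarithmic
  depth gives a family that is $\vsk$-complete under $\iproj$. In the
  same way, logarithmic nesting depth captures $\vbpnc$.
\item Over algebraically closed fields, $D_1$ is $\vbpnc$-complete under
  $\iproj$. Over these fields every $D_k$ is therefore classified.
\item Indexed projections survive the passage to commuting variables. We
  obtain simple complete families for $\vpnc$, $\VP$ and $\VBP$ under
  Valiant's projections.
\end{enumerate}

Table~\ref{tab} lists the results. The families are defined in
Section~\ref{sec:poly}.

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|l|l|}
\hline
\textbf{P-family} & \textbf{Complexity Result} & \textbf{Remarks}\\
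\hline\hline
$D_k$, $k\ge2$ & $\vpnc$-complete (Theorem~\ref{thm:main}) & $\iproj$\\
\hline
$V^{(\log)}$ & $\vsk$-complete (Theorem~\ref{thm:skew}) & $\iproj$\\
\hline
$D_2^{(\log)}$ & $\vbpnc$-complete (Theorem~\ref{thm:skew}) & $\iproj$\\
\hline
$D_1$ & $\vbpnc$-complete (Theorem~\ref{thm:one}) & $\iproj$, $\F$ algebraically closed\\
\hline
$\hat D_2$, $\NCM$ & $\vpnc$-complete (Theorem~\ref{thm:proj}) & $\proj$\\
\hline
$D_2^{(c)}$, $\NCM^{(c)}$ & $\VP$-complete (Theorem~\ref{thm:proj}) & $\proj$\\
\hline
$D_1^{(c)}$ & $\VBP$-complete (Theorem~\ref{thm:proj}) & $\proj$, $\F$ algebraically closed\\
\hline
\end{tabular}
\caption{Summary of results}\label{tab}
\end{table}

Apart from \cite{AJR15}, the closest earlier result is due to Mengel
\cite{Men13}. He showed that branching programs with a stack
characterize $\VP$, even with width two and two stack symbols. We borrow
his idea of keeping the control state on the stack and offering the
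transitions one after another, each of them optional. Related ideas
underlie Greibach's hardest context-free language \cite{Gre73} and the
LogCFL-completeness of subset sum in the free group, proved by Lohrey and
Zetzsche \cite{LZ16}. In all three, a single choice selects an entire
\emph{word} of stack operations or group generators. An indexed
projection chooses each \emph{letter} separately and has no state in
which to remember its choice. In Mengel's terms it is a program of width
one, with parallel edges. Lemmas~\ref{lem:opt} and~\ref{lem:sim}, which
overcome this restriction, are the new part of the proof of the main
theorem.

\section{Preliminaries}

Let $\F$ be a field and $X$ a set of noncommuting variables. A
\emph{circuit} has input gates labelled from $X\cup\F$, and
\emph{internal} gates $+$ and $\times$ with two ordered children. Its
size is its number of gates. It is \emph{skew} if every product gate has
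an input gate as a child.

An \emph{ABP} is a directed acyclic graph with a source, a sink and edge
labels from $X\cup\F$. It computes the sum, over all source-to-sink
paths, of the ordered product of the labels. Its size is its number of
vertices and edges. This includes the layered ABPs of \cite{AJR15}, up to
a polynomial change in size. The ABPs for our complete families are
layered, so the results hold under either convention.

We write $f_{\le d}$ for the sum of the terms of $f$ of degree at most
$d$. The empty word is $\eps$.

\subsection{Polynomials}\label{sec:poly}

\noindent\textbf{Dyck Polynomials.}
$D_{k,n}$ is the sum of all balanced words, or \emph{Dyck words}, of
length $2n$ over $k$ bracket types, and $D_k=(D_{k,n})$. For $k=2$ the
opening brackets are $a,b$ and the closing brackets are $\bar a,\bar b$.
For $k=1$ they are $a$ and $\bar a$. For $w=w_1\cdots w_r\in\{a,b\}^*$ we
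put $\ol w=\bar w_r\cdots\bar w_1$.

Replacing each letter $y$ in position $i$ by a new variable $y_i$ turns
$D_{k,n}$ into $\hat D_{k,n}$. Letting these variables commute gives
$D^{(c)}_{k,n}$. This notation follows \cite{AJR15}.

\medskip\noindent\textbf{Restricted Dyck Polynomials.}
For a sequence $h=(h_0,h_1,\ldots,h_r)$ of integers, put
\[
 \val(h)=\max_{i\le j\le l}\bigl(\min(h_i,h_l)-h_j\bigr).
\]
The \emph{height} of a prefix of a Dyck word is its number of opening
brackets minus its number of closing brackets. If $h$ is the sequence of
prefix heights, the word has \emph{nesting depth} $\max_i h_i$ and
\emph{valley depth} $\val(h)$.

Let $D_{2,n}^{(k)}$ be the sum of the monomials of $D_{2,n}$ of nesting
depth at most $k$, and $V_n^{(k)}$ the sum of those of valley depth at
most $k$. Taking $k=\lceil\log_2n\rceil$, for $n\ge2$, defines the
families $D_2^{(\log)}$ and $V^{(\log)}$. Note that
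$V_n^{(0)}=\sum_{w\in\{a,b\}^n}w\ol w$. After erasing the bars and
renaming the letters, this is the palindrome polynomial
$\PAL_n=\sum_{w\in\{x_0,x_1\}^n}ww^R$.

\medskip\noindent\textbf{Noncrossing Matching Polynomials.}
A perfect matching of $[2n]$ is \emph{noncrossing} if it has no two edges
$\{i,j\},\{i',j'\}$ with $i<i'<j<j'$. Put
\[
 \NCM_n=\sum x_{i_1j_1}x_{i_2j_2}\cdots x_{i_nj_n},
\]
where the sum is over these matchings, each listed with $i_t<j_t$ and
$i_1<\cdots<i_n$. Letting the variables commute gives $\NCM_n^{(c)}$.

\medskip
The families $D_k$, $\hat D_k$ and $\NCM$ lie in $\vpnc$ by dynamic
programming over intervals. For instance, the sum $M[i,j]$ over the
noncrossing perfect matchings of $\{i,\ldots,j\}$ satisfies
$M[i,j]=\sum_l x_{il}\,M[i+1,l-1]\,M[l+1,j]$. Also $D_1$ and $\hat D_1$
lie in $\vbpnc$, since an ABP can record the position and the height.

\section{The Reducibilities}

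A \emph{projection} of a polynomial $g\in\F\angle{Y}$ is obtained by
substituting an element of $X\cup\F$ for each $y\in Y$. In an
\emph{indexed projection} the substitution may depend on the position.
Thus, if $g=\sum_w g(w)w$ is homogeneous of degree $e$ and
$\phi:[e]\times Y\to X\cup\F$, the indexed projection is
\[
 g^\phi=\sum_w g(w)\,\phi(1,w_1)\phi(2,w_2)\cdots\phi(e,w_e).
\]
We call $\phi(i,y)$ the \emph{label} of $y$ at position $i$.

For p-families, $f\proj g$ means that $f_n$ is a projection of
$g_{p(n)}$ for some polynomial $p$, and $f\iproj g$ is defined likewise.
The reducibility $\abp$ instead substitutes polynomial-size matrices over
$X\cup\F$ and reads off one entry of the result.

\subsection{Indexed projections as stack operators}

A \emph{stack} is a word $\sigma\in\{a,b\}^*$, with its top at the right
end. We consider formal sums of stacks with coefficients in
$\F\angle X$. Operators act on these sums from the right, so a product of
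operators is applied from left to right.

The operator $y\in\{a,b\}$ sends $\sigma$ to $\sigma y$. The operator
$\bar y$ sends $\sigma y$ to $\sigma$, and sends every stack not ending
in $y$ to $0$. An element $c\in\F\angle X$ acts by
$r\sigma\mapsto(rc)\sigma$, and so commutes with the four bracket
operators. We have
\begin{equation}\label{eq:rel}
 a\bar a=b\bar b=1,\qquad a\bar b=b\bar a=0.
\end{equation}

A \emph{form} is an operator $\alpha a+\beta b+\gamma\bar a+\delta\bar b$
with $\alpha,\beta,\gamma,\delta\in X\cup\F$. A word of brackets maps
$\eps$ to $\eps$ exactly when it is a Dyck word. Hence, for the forms
$L_i=\sum_y\phi(i,y)\,y$,
\begin{equation}\label{eq:forms}
 D_{2,N}^{\phi}=\text{the coefficient of $\eps$ in }\ \eps\,L_1L_2\cdots L_{2N}.
\end{equation}
The same holds for $D_{1,N}$, with forms $\alpha a+\gamma\bar a$.
Appending the two forms $a$ and $\bar a$ increases $N$ by one and leaves
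the product unchanged. We call this \emph{padding}.

\section{Dyck Polynomials are $\vpnc$-complete under Indexed Projections}

Greibach \cite{Gre73} showed that membership in any context-free language
reduces to the following task: given a sequence of finite sets of words,
pick one word from each set so that the concatenation is balanced. Our
main theorem is an arithmetic result of this kind, in which every set
consists of single brackets.

\begin{theorem}\label{thm:main}
Let $f\in\F\angle X$ be computed by a circuit of size $s$, and let
$d\ge1$. There is $N_0=O(sd\log(2sd))$ such that $f_{\le d}$ is an
indexed projection of $D_{2,N}$ for every $N\ge N_0$. Consequently, $D_k$
is $\vpnc$-complete under $\iproj$ for every $k\ge2$.
\end{theorem}

The proof has three steps. We first make the pushing or popping of a
whole word optional. We then use this to simulate a list of optional
rewriting rules. Finally, we write a circuit as such a list.

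\subsection{Optional words}

\begin{lemma}\label{lem:opt}
Let $w\in\{a,b\}^*$ have positive even length, and let $c\in X\cup\F$.
Each of the operators $1+cw$ and $1+\ol w$ is a product of $4|w|$ forms.
All coefficients in these forms are $0$ or $1$, except in one form
$ca+\bar b$.
\end{lemma}

\begin{proof}
Let $|w|=2\ell$, and consider the product of $3\ell$ forms
\[
 T(c)=b^\ell\,(ca+\bar b)(a+\bar b)^{\ell-1}\,\bar a^\ell .
\]
Since $a\bar b=0$, the only words that survive in the middle $\ell$
factors are $\bar b^{\,\ell-j}a^j$ for $0\le j\le\ell$. The coefficient
is $c$ for $j=\ell$ and $1$ otherwise. By \eqref{eq:rel},
\[
 b^\ell\,\bar b^{\,\ell-j}a^j\,\bar a^\ell=b^j\,\bar a^{\,\ell-j},
\]
and this vanishes for $0<j<\ell$ because $b\bar a=0$. Therefore
\[
 T(c)=\bar a^\ell+c\,b^\ell .
\]
The $\ell$ separate choices have thus been forced to agree.

For every $v\in\{a,b\}^{2\ell}$ we have $v(\bar a+\bar b)^{2\ell}=1$ and
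$(a+b)^{2\ell}\,\ol v=1$. It follows that
\begin{align*}
 w\,a^\ell\,T(c)\,(\bar a+\bar b)^{2\ell}
  &=w\,(1+c\,a^\ell b^\ell)\,(\bar a+\bar b)^{2\ell}=1+cw,\\
 (a+b)^{2\ell}\,T(1)\,\bar b^{\,\ell}\,\ol w
  &=(a+b)^{2\ell}\,\bigl(\ol{b^\ell a^\ell}+1\bigr)\,\ol w=1+\ol w .
\end{align*}
Each left-hand side is a product of $8\ell$ forms of the stated kind.
\end{proof}

\subsection{Stack programs}

\begin{definition}
A \emph{stack program} consists of an alphabet $\Gamma$, a start symbol
$S\in\Gamma$, and a list of rules $u_j\to v_j$ with weights
$c_j\in X\cup\F$, for $1\le j\le m$. Here $u_j,v_j\in\Gamma^*$,
$1\le|u_j|\le2$ and $|v_j|\le3$. Rule $j$ applies to a word $\tau u_j$
and turns it into $\tau v_j$.

A \emph{run} starts at $\sigma_0=S$, obtains $\sigma_j$ from
$\sigma_{j-1}$ by either skipping or applying rule $j$, and ends at
$\sigma_m=\eps$. It is specified by the set of rules applied. Its weight
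is the ordered product of their weights. The \emph{value} of the program
is the total weight of its runs.
\end{definition}

The second part of the next lemma is needed only in
Section~\ref{sec:skew}.

\begin{lemma}\label{lem:sim}
Consider a stack program with $m\ge1$ rules, and let $\lambda$ be the
least even integer with $2^\lambda\ge|\Gamma|+m$. For every
$N\ge16\lambda m$, the value of the program equals $D_{2,N}^\phi$ for a
map $\phi$ with the following properties.
\begin{enumerate}
\item[(i)] Every label other than $0$ and $1$ is a rule weight. It
  labels $a$, at a position where $b$ has label $0$.
\item[(ii)] Suppose that every run satisfies $\max_j|\sigma_j|\le A$ and
  $\val(|\sigma_0|,\ldots,|\sigma_m|)\le B$. Then every Dyck word all of
  whose letters have nonzero labels has nesting depth at most
  $(A+30)\lambda$ and valley depth at most $(B+60)\lambda$.
\end{enumerate}
\end{lemma}

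\begin{proof}
Add new symbols $\mu_1,\ldots,\mu_m$, called \emph{markers}, to $\Gamma$.
Encode the symbols of the enlarged alphabet by distinct words in
$\{a,b\}^\lambda$, and identify words over this alphabet with their
encodings. All code words have the same length. So, for words $\sigma$
and $u$ over the enlarged alphabet, the operator $\ol u$ sends $\sigma$
to $\tau$ if $\sigma=\tau u$, and to $0$ if $\sigma$ does not end in $u$.
In particular, the value of the program is the coefficient of $\eps$ in
\[
 S\,(1+c_1\ol{u_1}v_1)\cdots(1+c_m\ol{u_m}v_m).
\]

Define
\[
 G_j=\mu_j\,\bigl(1+\ol{u_j\mu_j}\bigr)\,\bigl(1+c_jv_j\mu_j\bigr)\,\ol{\mu_j}.
\]
By Lemma~\ref{lem:opt}, $G_j$ is a product of forms. Their number is even
and at most $\lambda+12\lambda+16\lambda+\lambda=30\lambda$. Multiplying
the first two factors, and then the last two, gives
\[
 G_j=(\mu_j+\ol{u_j})(\ol{\mu_j}+c_jv_j)
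    =1+c_j\,\ol{u_j}\,v_j+c_j\,\mu_jv_j+\ol{u_j}\,\ol{\mu_j}.
\]
If a word $\sigma$ contains none of $\mu_j,\ldots,\mu_m$, the last term
annihilates it, and so
\begin{equation}\label{eq:step}
 \sigma G_j=\sigma\,(1+c_j\ol{u_j}v_j)+c_j\,\sigma\mu_jv_j .
\end{equation}

Call a word \emph{spoiled} if it contains a marker. The last word in
\eqref{eq:step} is spoiled. If $\sigma$ is spoiled, then so is every word
on the right, because $u_j$ contains no marker. No word on the right
contains any of $\mu_{j+1},\ldots,\mu_m$. By induction on $j$,
\[
 S\,G_1\cdots G_j=S\,(1+c_1\ol{u_1}v_1)\cdots(1+c_j\ol{u_j}v_j)
 +(\text{a combination of spoiled words}).
\]
The empty word is not spoiled. Hence the coefficient of $\eps$ in
$S\,G_1\cdots G_m$ is the value of the program.

Take the $\lambda$ forms that push $S$, followed by the forms of
$G_1,\ldots,G_m$. Their number is even and at most $31\lambda m$. Pad
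them to $2N$ forms. Now \eqref{eq:forms} gives $\phi$, and (i) follows
from Lemma~\ref{lem:opt}.

For (ii), let $w$ be a Dyck word with nonzero labels. Write
$w=w^{(0)}w^{(1)}\cdots w^{(m)}(a\bar a)^p$, where $w^{(0)}$ pushes $S$
and $w^{(j)}$ occupies the positions of $G_j$. Replace every $c_j$ by $1$
and work over $\Z$, where all the identities above remain valid. All
forms now have coefficients $0$ and $1$, so nothing cancels, and every
letter of $w$ has label $1$. Thus, if $\sigma$ is the stack before
$w^{(j)}$, the stack after it is one of the words on the right of
\eqref{eq:step}. None of these stacks is spoiled, since the last one is
empty. They therefore form a run $\sigma_0,\ldots,\sigma_m$.

A prefix of $w$ ending in $w^{(j)}$ has height within $30\lambda$ of
$\lambda|\sigma_j|$. The same holds for the empty prefix with $j=0$, and
for prefixes ending in the padding with $j=m$. As $j$ is nondecreasing
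along $w$, both bounds follow.
\end{proof}

\subsection{$\vpnc$-Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $o$ be the output gate. Write the polynomial computed at a gate $g$
as $\kappa_g+g^+$, where $\kappa_g\in\F$ and $g^+$ has no constant term.
Then $g^+=x$ if $g$ is an input variable $x$, and $g^+=0$ if $g$ is an
input scalar. For internal gates,
\begin{equation}\label{eq:plus}
 g^+=h^++k^+\ \text{ if }g=h+k,\qquad
 g^+=\kappa_hk^++\kappa_kh^++h^+k^+\ \text{ if }g=h\times k .
\end{equation}
Order the gates so that each gate precedes its children.

Let $\Gamma$ consist of $S$, the gates, and \emph{counters}
$[0],[1],\ldots,[d]$. The stack will hold the gates still to be expanded,
with a counter on top that records how many variables have been produced.
We list the rules in three groups. Weights that are not mentioned are
$1$.
\begin{enumerate}
\item The rule $S\to\eps$ with weight $\kappa_o$, and the rule
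  $S\to o\,[0]$.
\item For $t=0,\ldots,d-1$ in turn, and for each gate $g$ in the chosen
  order, the following rules \emph{for $(t,g)$}.
  \begin{enumerate}
  \item If $g$ is an input variable $x$: the rule $g\,[t]\to[t+1]$ with
    weight $x$.
  \item If $g=h+k$: the rules $g\,[t]\to h\,[t]$ and $g\,[t]\to k\,[t]$.
  \item If $g=h\times k$: the rule $g\,[t]\to k\,[t]$ with weight
    $\kappa_h$, the rule $g\,[t]\to h\,[t]$ with weight $\kappa_k$, and
    the rule $g\,[t]\to k\,h\,[t]$.
  \end{enumerate}
  Rules are listed separately even if $h=k$. An input scalar has no rule.
\item The rules $[t]\to\eps$ for $0\le t\le d$.
\end{enumerate}

A \emph{derivation} is a sequence of rule applications that ends in
$\eps$, with no restriction on the order of the rules. After a rule of
the first group, only later groups apply. After a rule for $(t,g)$, the
next rule is for $(t,g')$ with $g'$ a child of $g$, or for some
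$(t+1,g')$, or in the third group. After a rule of the third group, no
rule applies. So every derivation from $S$ uses its rules in strictly
increasing order of the list. The derivations from $S$ are therefore
exactly the runs.

Let $\Phi(\sigma)$ be the total weight of the derivations from $\sigma$.

\begin{claim}
For $r\ge0$, gates $g_1,\ldots,g_r$ and $0\le t\le d$,
\[
 \Phi(g_r\cdots g_1[t])=(g_1^+g_2^+\cdots g_r^+)_{\le d-t}.
\]
\end{claim}

\noindent\textit{Proof of Claim.}
For $r=0$ both sides are $1$. Let $r\ge1$. Removing the counter would
leave a nonempty word to which no rule applies, so every derivation
starts with a rule for $(t,g_1)$. If $t=d$ there is no such rule, and
both sides are $0$.

For $t<d$ we use induction on $d-t$ and, for fixed $t$, induction on
$g_1$, treating children before parents. If $g_1$ is an input scalar,
both sides are $0$. If $g_1$ is an input variable $x$, the left side is
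\[
 x\,\Phi(g_r\cdots g_2[t+1])=x\,(g_2^+\cdots g_r^+)_{\le d-t-1},
\]
which equals the right side. If $g_1$ is internal, the rules for
$(t,g_1)$ correspond one to one to the terms in \eqref{eq:plus}. Each of
them leaves a child of $g_1$ directly under $[t]$, so the induction
hypothesis applies. This proves the claim.

\medskip
The value of the program is thus $\kappa_o+(o^+)_{\le d}=f_{\le d}$.
There are $m\le3sd+d+3$ rules and $|\Gamma|=s+d+2$ symbols, so
$\lambda=O(\log(2sd))$. Lemma~\ref{lem:sim} gives the first assertion,
with $N_0=16\lambda m$.

For a family in $\vpnc$, take $d$ to be a polynomial bound on the degree.
This shows that $D_2$ is hard. For $k>2$, give label $0$ to the extra
brackets.
\end{proof}

The length of the reduction cannot be improved by more than the
logarithmic factor.

\begin{proposition}
The polynomial $(x_1+\cdots+x_n)^d$ has a circuit of size
$s=O(n+\log d)$. If it is an indexed projection of $D_{2,N}$, then
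$N\ge nd/8$. In particular, $N=\Omega(sd)$ when $n\ge\log d$.
\end{proposition}

\begin{proof}
The circuit uses repeated squaring. The monomial $x_i^d$ occurs in the
polynomial, so $x_i$ is a label at $d$ or more positions. This holds for
each $i$, and there are only $8N$ labels in all.
\end{proof}

\begin{remark}
The only scalars in the reduction are $0$, $1$ and the constant terms
$\kappa_g$, and no step subtracts. So Theorem~\ref{thm:main} holds over
every commutative semiring. In particular, a monotone circuit yields an
indexed projection whose scalars are nonnegative.
\end{remark}

\section{Complete Families for $\vsk$ and $\vbpnc$}\label{sec:skew}

The completeness theorem for palindromes in \cite{AJR15} cannot be
strengthened in the same way.

\begin{proposition}
The polynomial $x+y+z$ is not an indexed projection of any $\PAL_N$.
\end{proposition}

\begin{proof}
When the variables commute, $\PAL_N^\phi$ becomes
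\[
 \prod_{i=1}^N\bigl(\phi(i,x_0)\phi(2N+1-i,x_0)+\phi(i,x_1)\phi(2N+1-i,x_1)\bigr).
\]
If this has degree one, it is a scalar multiple of one of its factors. It
then has at most two monomials.
\end{proof}

Shallow valleys are enough to remove this obstacle.

\begin{theorem}\label{thm:skew}
Over every field, $V^{(\log)}$ is $\vsk$-complete and $D_2^{(\log)}$ is
$\vbpnc$-complete under $\iproj$.
\end{theorem}

\begin{proof}
\emph{Membership.} Fix $n\ge2$ and $k=\lceil\log_2n\rceil$. For
$0\le r\le n$ put $E_r=D_{2,r}^{(k)}$, $E'_r=D_{2,r}^{(k-1)}$ and
$V_r=V_r^{(k)}$. An ABP that records the position and the whole stack
computes $E_r$ or $E'_r$ in size $O(n2^k)=O(n^2)$. In particular,
$D_2^{(\log)}\in\vbpnc$.

Every Dyck word is uniquely a concatenation of \emph{primes}
$yw'\bar y$, where $y\in\{a,b\}$ and $w'$ is a Dyck word. Call a prime
\emph{deep} if its nesting depth exceeds $k$. A word with no deep prime
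has valley depth at most $k$. A word with two deep primes has valley
depth more than $k$. Suppose a word has exactly one deep prime
$yw'\bar y$. A valley of depth more than $k$ has both ends at height more
than $k$, and so lies within $w'$. Hence the word has valley depth at
most $k$ if and only if $w'$ does. This gives
\[
 V_r=E_r+\sum_{i+j+l=r-1}\ \sum_{y\in\{a,b\}}E_i\;y\,(V_j-E'_j)\,\bar y\;E_l .
\]
A skew circuit can multiply one of its gates, on either side, by the
polynomial of an ABP, using $O(1)$ gates for each edge of the ABP. So the
recurrence yields a polynomial-size skew circuit for $V_n$.

\emph{Hardness.} Apply the construction in the proof of
Theorem~\ref{thm:main} to a skew circuit, and consider a run. In a skew
circuit, each rule introduces at most one internal gate. After the first
group, it does so only by removing one. Inspection of the rules now shows
the following.
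\begin{itemize}
\item Each $\sigma_j$ contains at most one internal gate. Above it lie
  the counter and at most one input gate.
\item While an internal gate is present, the number of symbols beneath it
  does not decrease.
\item Once the stack contains neither $S$ nor an internal gate, this
  remains so, and its length does not increase.
\end{itemize}
If $\sigma_j$ has an internal gate with $\beta$ symbols beneath it, then
$|\sigma_j|\ge\beta+2$, while all earlier stacks have length at most
$\beta+3$. If $\sigma_j=S$, all earlier stacks equal $S$. In the remaining
case, no later stack is longer than $\sigma_j$. Hence
$\val(|\sigma_0|,\ldots,|\sigma_m|)\le1$.

By Lemma~\ref{lem:sim}(ii), only Dyck words of valley depth at most
$61\lambda$ contribute to $D_{2,N}^\phi$. For every
$N\ge\max(16\lambda m,2^{61\lambda})$, all these words occur in
$V_N^{(\log)}$, and so $(V_N^{(\log)})^\phi=D_{2,N}^\phi$. The bound on
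$N$ is polynomial because $2^\lambda\le4(|\Gamma|+m)$.

Finally, consider an ABP. Put $g_{\mathrm{sink}}=1$ and
$g_v=\sum_{e=(v,v')}c_e\times g_{v'}$, where $c_e$ is the label of $e$.
This is a polynomial-size circuit for the same polynomial, and the left
child of each product gate is an input. In its runs nothing ever lies
beneath the internal gate, so all stacks have length at most $3$. By
Lemma~\ref{lem:sim}(ii), the contributing words have nesting depth at
most $33\lambda$. The same choice of $N$ gives a reduction to
$D_2^{(\log)}$.
\end{proof}

\section{Dyck Polynomials with One Bracket Type}

With one bracket type the stack is only a counter, and
Lemma~\ref{lem:opt} is not available. We use cancellation instead.
Univariate polynomials are split into linear factors to obtain prescribed
coefficients, a device that Shpilka \cite{Shp02} used for projections of
the elementary symmetric polynomials.

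\begin{theorem}\label{thm:one}
Let $\F$ be algebraically closed. If $f\in\F\angle X$ has an ABP of size
$s$, then $f$ is an indexed projection of $D_{1,N}$ for some $N=O(s^2)$,
and hence for all larger $N$. Consequently, $D_1$ is $\vbpnc$-complete
under $\iproj$.
\end{theorem}

\begin{proof}
The case of constant $f$ is trivial. Otherwise, delete the vertices that
lie on no source-to-sink path. Replace each edge with label $c$ by a path
of three edges with labels $1,c,1$. Number the vertices $0,\ldots,m$ in
topological order, giving consecutive numbers to the two inner vertices
of each new path. Then $m=O(s)$, the source is $0$, the sink is $m$, and
there are no parallel edges. Each vertex $i<m$ is of one of two kinds:
\begin{itemize}
\item all edges leaving $i$ have scalar labels; or
\item exactly one edge leaves $i$, it goes to $i+1$, and its label is a
  variable.
\end{itemize}
Let $c_{ij}$ be the label of the edge $(i,j)$, or $0$ if there is none.

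Identify the stack $a^{2h}$ with $z^h$, where $z$ commutes with $X$. A
combination of stacks of even height is then a polynomial
$r\in\F\angle X[z]$, and the coefficient of $\eps$ is $r(0)$. Each of the
following operations costs two forms:
\begin{align*}
 a(\alpha a+\gamma\bar a)&:\quad r\mapsto r\,(\gamma+\alpha z)
   \qquad(\alpha,\gamma\in X\cup\F),\\
 \bar a\bar a&:\quad r\mapsto (r-r(0))/z .
\end{align*}

For $0\le i<m$, let
\[
 p_i=1-\sum_{j>i}c_{ij}z^{j-i},
\]
and let $q_i$ be the power series $p_i^{-1}$ truncated after the term
$z^m$. Thus $q_i(0)=1$ and $q_ip_i\equiv1\pmod{z^{m+1}}$. Both $p_i$ and
$q_i$ are products of $O(m)$ factors $\gamma+\alpha z$ with
$\alpha,\gamma\in X\cup\F$. For a vertex of the first kind this holds
because they lie in $\F[z]$ and have degree at most $m$. For a vertex of
the second kind, with variable $x$, we have
\[
 p_i=(-1)(-1+xz),\qquad
 q_i=\sum_{k=0}^m(xz)^k=\prod_{k=1}^m(-\omega_k+xz),
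\]
where $\omega_1,\ldots,\omega_m$ are the roots of $1+T+\cdots+T^m$, with
multiplicity.

Let $R_i$ be the operator that multiplies by $q_i$, applies
$\bar a\bar a$, and multiplies by $p_i$. It is a product of $O(m)$ forms,
and
\begin{equation}\label{eq:R}
 rR_i=\frac{rq_i-r(0)}{z}\;p_i\ \equiv\ \frac{r-r(0)\,p_i}{z}\pmod{z^m}.
\end{equation}

For $j\ge i$, let $W_{ij}$ be the total weight of the paths from $0$ to
$j$ in which every vertex except the last is smaller than $i$. The path
of length zero has weight $1$. Put $r_i=\sum_{j\ge i}W_{ij}z^{j-i}$. Then
$r_0=1$ and $r_m=f$. For $j>i$, separating the paths that visit $i$ gives
$W_{i+1,j}=W_{ij}+W_{ii}c_{ij}$. Equivalently,
\[
 r_{i+1}=\frac{r_i-r_i(0)\,p_i}{z}.
\]

We claim that $1\cdot R_0\cdots R_{i-1}\equiv r_i\pmod{z^{m+1-i}}$ for
$0\le i\le m$. This is clear for $i=0$. Suppose that $i<m$ and
$r\equiv r_i\pmod{z^{m+1-i}}$. Then $r(0)=r_i(0)$, so \eqref{eq:R} gives
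$rR_i\equiv r_{i+1}\pmod{z^{m-i}}$, as required.

For $i=m$, the claim says that the coefficient of $\eps$ in
$\eps R_0\cdots R_{m-1}$ is $f$. This product has $O(m^2)$ forms, and
\eqref{eq:forms} completes the proof.
\end{proof}

\section{More on Completeness: Ordinary Projections}

Once the position is part of the name of a variable, an indexed
projection becomes an ordinary one. This is the observation behind the
transfer theorem of \cite{AJR15}, and we can now apply it to $\VP$ and
$\VBP$.

\begin{theorem}\label{thm:proj}
Under $\proj$, the following hold.
\begin{enumerate}
\item Over every field, $\hat D_2$ and $\NCM$ are $\vpnc$-complete.
\item Over every field, $D_2^{(c)}$ and $\NCM^{(c)}$ are $\VP$-complete.
\item Over every algebraically closed field, $\hat D_1$ is
  $\vbpnc$-complete and $D_1^{(c)}$ is $\VBP$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership follows from Section~\ref{sec:poly}.

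For the first part, let $f=D_{2,N}^\phi$ as in Theorem~\ref{thm:main}.
The substitution $y_i\mapsto\phi(i,y)$ takes $\hat D_{2,N}$ to $f$. For
$\NCM_N$, substitute
\[
 x_{ij}\ \mapsto\ \phi(i,a)\phi(j,\bar a)+\phi(i,b)\phi(j,\bar b).
\]
By Lemma~\ref{lem:sim}(i), each right-hand side is a scalar or a single
variable, so this is a projection. A Dyck word over two bracket types is
the same as a noncrossing perfect matching with a type chosen for each
edge. Only opening brackets have variables as labels, and $\NCM_N$ lists
the edges in the order of their opening brackets. The substitution
therefore gives $D_{2,N}^\phi=f$.

For the second part, let $f$ be a commutative polynomial of degree at
most $d$ with a circuit of size $s$. Order the children of each gate
arbitrarily. The resulting noncommutative circuit computes some $F$, and
$F_{\le d}$ becomes $f$ when the variables commute. Apply
Theorem~\ref{thm:main} and the substitutions above to $F_{\le d}$, and
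then let the variables commute.

The third part follows in the same way from Theorem~\ref{thm:one}, by
reading a commutative ABP as a noncommutative one.
\end{proof}

\begin{corollary}
Over an algebraically closed field, $\VBP=\VP$ if and only if
$D_2^{(c)}\proj D_1^{(c)}$.
\end{corollary}

\begin{proof}
Both classes are closed under projections, $\VBP\subseteq\VP$, and the
two families are complete for $\VP$ and $\VBP$ respectively.
\end{proof}

Two questions remain. We do not know whether Theorem~\ref{thm:one} holds
over $\mathbb{Q}$ or $\mathbb{R}$, where the polynomials $p_i$ and $q_i$
need not split. We also do not know whether the logarithmic factor in
Theorem~\ref{thm:main} is necessary.

\end{document}
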